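\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}

\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\LTG}{\mathcal{L}^{TG}}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\title[Short geodesics avoiding totally geodesic surfaces]{Short geodesics that avoid the totally geodesic surfaces of an arithmetic hyperbolic $3$-manifold}
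\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linowitz, Meyer and Pollack asked: {\em Can an arithmetic hyperbolic $3$-orbifold have infinitely many totally geodesic surfaces, and also many short geodesics lying on none of them?} They gave a quantitative positive answer. We give a short proof of a stronger form of their theorem, using a single element of trace $1+i$ and its conjugates. The length bound $c_\epsilon n^{16+\epsilon}$ for $n$ geodesics becomes the constant $1.07$. We also reprove their commensurability theorem, excluding a case in which it fails, and show that their count of orbifolds with several incommensurable surfaces of bounded area is too large.
\end{abstract}

\maketitle

\section{Introduction}

The commensurability class of an arithmetic hyperbolic $3$-manifold can be read off from the lengths of its closed geodesics \cite{R,CHLR}. It can also be read off from its finite area totally geodesic surfaces, if there are any \cite{McR}. Linowitz, Meyer and Pollack \cite{LMP} began the study of how these two collections interact. The largest part of their paper concerns the following question.

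\textit{How many manifolds have infinitely many totally geodesic surfaces, and $n$ short geodesics lying on none of them?}
Theorem B of \cite{LMP} provides $\gg_n V^{1/2}/(\log V)^{1-1/2^{2n+1}}$ pairwise incommensurable arithmetic orbifolds of volume less than $V$ with this property, where the geodesics are primitive and have length less than $c_\epsilon n^{16+\epsilon}$. Our main purpose is to give a simple proof of that theorem. In our version neither the length bound nor the exponent depends on $n$.

\begin{mainthm}\label{thm:main}
Let $n\ge1$. As $V\to\infty$, there are $\gg_n V^{1/2}/(\log V)^{7/8}$ pairwise incommensurable closed arithmetic hyperbolic $3$-manifolds $M$ of volume less than $V$ such that
\begin{enumerate}
\item $M$ contains infinitely many pairwise incommensurable closed totally geodesic surfaces, and
\item $M$ contains $n$ distinct primitive closed geodesics of length less than $1.07$, none of which lies on a finite area totally geodesic surface.
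\end{enumerate}
\end{mainthm}

Since $7/8\le 1-1/2^{2n+1}$, this contains \cite[Theorem B]{LMP} for every $n$. As in that theorem, we count geodesics and not their lengths.

The proof in \cite{LMP} spends one quartic field on each geodesic. The fields are built with the linear sieve. A short geodesic is then extracted from each by means of height bounds for units, a regulator bound and the Chinburg--Friedman embedding theorem. We use none of these. We fix the trace $1+i$ at the outset, and let the ramified primes of the quaternion algebra, which have to be present anyway, supply the geodesics. Each ramified prime gives a symmetry of the manifold that doubles the number of conjugacy classes of this trace at our disposal. As there is only one field, the count needs only the prime ideal theorem, in place of the Chebotarev theorem and a mean value theorem for multiplicative functions.

We keep two things from \cite{LMP}: the use of algebras whose discriminant is a product of split rational primes, and the criterion in Lemma \ref{lem:rotation}. The doubling is the mechanism behind Eichler's classical formula for embedding numbers \cite[Chapter 30]{Voight}. Symmetries are also a familiar source of short geodesics in work on kissing numbers; see \cite{DM}.

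The proof of Theorem \ref{thm:main} ends with Section \ref{sec:main}. The two remaining sections are not needed for it. They deal with the other two theorems of \cite{LMP}, neither of which holds exactly as stated. Let $\LTG(M)$ be the set, without multiplicities, of lengths of closed geodesics lying on finite area totally geodesic surfaces of $M$.

\textit{What must be added to $\LTG(M)$ in order to determine the commensurability class?}
According to \cite[Theorem A]{LMP}, the length of one loxodromic, non-hyperbolic element $\gamma$ is enough. The proof there works with the complex length and needs $\gamma^2$ to be non-hyperbolic. Example \ref{ex} shows that this condition cannot be dropped. We prove the corrected statement, along with a version for real lengths.

\begin{mainthm}\label{thm:comm}
Let $M,M'$ be arithmetic hyperbolic $3$-manifolds with $\LTG(M)=\LTG(M')\neq\emptyset$. Suppose that there are loxodromic elements $\gamma\in\pi_1(M)$ and $\gamma'\in\pi_1(M')$ such that either
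\begin{enumerate}
\item they have the same complex length and $\gamma^2$ is not hyperbolic, or
\item they have the same real length and no power of $\gamma$ is hyperbolic.
\end{enumerate}
Then $M$ and $M'$ are commensurable.
\end{mainthm}

\textit{How many orbifolds contain several incommensurable surfaces of bounded area?}
Theorem C of \cite{LMP} asserts that, for a suitable $x_1=x_1(n)$, there are $\gg_n V^{2/3}$ commensurability classes of orbifolds of volume less than $V$ with short geodesics on $n$ pairwise incommensurable totally geodesic surfaces of area at most $x_1$. We do not reprove this, because it fails for $n\ge2$.

\begin{mainthm}\label{thm:dual}
Fix $x_1>0$. Let $N(V)$ count the commensurability classes that contain an arithmetic hyperbolic $3$-orbifold of volume less than $V$ with two incommensurable totally geodesic surfaces of area at most $x_1$. Then $\liminf_{V\to\infty}N(V)/V^{2/3}=0$.
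\end{mainthm}

The step of \cite{LMP} that breaks down is the one placing orders from several rational quaternion algebras in a single maximal order over an imaginary quadratic field. Genus theory obstructs this; compare Kr\"amer's study of such embeddings \cite{Kr}. A similar step occurs in the proof of \cite[Theorem 1.1]{LMM}.

\section{Notation}

A number field $k$ has ring of integers $\OO_k$, discriminant $\Delta_k$ and class group $\Cl_k$. The norm of an ideal $\pp$ is $|\pp|$, and a subscript $\pp$ indicates completion. For a quaternion algebra $B$ we write $\Ram(B)$ for its set of ramified places and $\nrd$ for its reduced norm. If $\OO$ is an order of $B$, then $\OO^1$ is its group of elements of reduced norm $1$. Commensurability is always meant in the wide sense, and surfaces are properly immersed. Closed geodesics are called distinct when their images are distinct. We write $f\ll g$, $g\gg f$ or $f=O(g)$ when $|f|\le Cg$ for a constant $C$.

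\section{Quaternion algebras and arithmetic manifolds}

We shall use four standard facts.

\begin{enumerate}
\item[(F1)] \textit{Classification} \cite[Chapter 7]{MR}. A quaternion algebra $B$ over $k$ is determined by $\Ram(B)$, which can be any finite set of non-complex places of even size. A quadratic field extension $L/k$ embeds in $B$ if and only if no place of $\Ram(B)$ splits in $L$. If $k/F$ is quadratic and $A$ is a quaternion algebra over $F$, then a prime of $k$ ramifies in $A\otimes_Fk$ if and only if the prime below it ramifies in $A$ and splits in $k$.

\item[(F2)] \textit{Ramified primes} \cite[Chapter 13]{Voight}. Let $\OO$ be a maximal order and $\pp\in\Ram(B)$ a finite prime. As $B_\pp$ is a division algebra, its non-central elements have characteristic polynomials irreducible over $k_\pp$. Let $J_\pp$ be the two-sided ideal of $\OO$ that is the maximal ideal of $\OO_\pp$ at $\pp$ and is trivial elsewhere. Then $\OO/J_\pp$ is a quadratic field extension of $\OO_k/\pp$. Conjugation by any generator of the maximal ideal of $\OO_\pp$ induces the nontrivial automorphism of this extension.

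\item[(F3)] \textit{Eichler's theorem} \cite[Theorem 34.9]{Reiner}. If $k$ is imaginary quadratic of class number one, then every right ideal of a maximal order of $B$ is principal.

\item[(F4)] \textit{Lattices} \cite{Borel}, \cite[Chapters 8 and 11]{MR}. If $k$ is imaginary quadratic and $\OO$ is maximal, then $\OO^1/\{\pm1\}$ is an arithmetic lattice in $\PSL_2(\C)$, of covolume
\[ \frac{|\Delta_k|^{3/2}\zeta_k(2)}{4\pi^2}\prod_{\pp\in\Ram(B)}(|\pp|-1). \]
Likewise, an order in an indefinite quaternion algebra over $\Q$ gives an arithmetic lattice in $\PSL_2(\R)$. These lattices are cocompact when the algebra is a division algebra. In either dimension, the commensurability class of an arithmetic lattice determines, and is determined by, its invariant trace field and quaternion algebra.
\end{enumerate}

\section{Geometric background}

A loxodromic element $\gamma\in\SL_2(\C)$ translates its axis by some $\ell>0$ and rotates about it by some angle $\theta$. Its eigenvalues are $x^{\pm1}$, where $x^2=e^{\ell+i\theta}$, and $\ell+i\theta$ is its complex length. It is hyperbolic when $\theta\in2\pi\Z$, so it has a hyperbolic power exactly when $\theta\in\pi\Q$.

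For $s=x+x^{-1}$ and $s'=y+y^{-1}$ one has
\begin{equation}\label{eq:identity}
X^2-ss'X+(s^2+s'^2-4)=\Bigl(X-xy-\frac1{xy}\Bigr)\Bigl(X-\frac xy-\frac yx\Bigr).
\end{equation}
Taking $y=\bar x$, we see that if $\gamma$ has trace $t$, then
\begin{equation}\label{eq:ft}
f_t(X):=X^2-t\bar tX+(t^2+\bar t^{\,2}-4)=(X-2\cosh\ell)(X-2\cos\theta).
\end{equation}

\begin{lem}\label{lem:rotation}
Let $\gamma$ be a loxodromic element of a lattice $\Gamma<\PSL_2(\C)$. If its closed geodesic lies on a finite area totally geodesic surface, then $\theta\in\pi\Q$.
\end{lem}

\begin{proof}
The planes of $\HH^3$ covering the surface form a locally finite $\Gamma$-invariant family whose union contains the axis of $\gamma$. One of them contains two points of the axis, and hence all of it. So $\gamma$ permutes the finite nonempty set of these planes that contain the axis. Some power of $\gamma$ preserves one of them, and that power rotates by a multiple of $\pi$.
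\end{proof}

\begin{lem}\label{lem:trace}
An element of trace $1+i$ is loxodromic, with $\ell<1.07$ and $\theta\notin\pi\Q$.
\end{lem}

\begin{proof}
The trace is not real, and $f_{1+i}=X^2-2X-4$. Thus $2\cosh\ell=1+\sqrt5$, which gives $\ell=1.061\ldots$, and $2\cos\theta=1-\sqrt5$. The latter number has a Galois conjugate larger than $2$, so it is not a sum of two roots of unity.
\end{proof}

\section{Counting discriminants}

In this section and the next, $k=\Q(i)$. The polynomial $X^2-(1+i)X+1$ has discriminant $\delta=-2(2-i)$. Let $\Pp$ be the set of primes $p\equiv1\pmod4$ such that $\delta$ is a quadratic nonresidue modulo both primes of $k$ above $p$. For example, $61\in\Pp$: modulo the primes above $61$ we have $i\equiv\pm11$, so $\delta\equiv18$ or $35$, and both are nonresidues. Let $\Dd$ be the set of squarefree products of primes from $\Pp$.

\begin{prop}\label{prop:count}
The set $\Pp$ is infinite. For each fixed $d_0\in\Dd$, the number of $d\in\Dd$ with $d_0\mid d$ and $d\le X$ is $\gg X/(\log X)^{7/8}$ as $X\to\infty$.
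\end{prop}

\begin{proof}
None of $\delta$, $\bar\delta$ and $\delta\bar\delta=20$ is a square in $k$, since each has odd valuation at a prime above $5$. Hence $K=k(\sqrt{\delta\bar\delta})$ and $E=k(\sqrt\delta,\sqrt{\bar\delta})$ are Galois over $\Q$, of degrees $4$ and $8$. A prime $p=\pp\bar\pp$ lies in $\Pp$ when $\delta$ and $\bar\delta$ are both nonresidues modulo $\pp$. This says that $p$ splits completely in $K$ but not in $E$. The prime ideal theorem \cite[Theorem 8.9]{MV}, applied to $K$ and to $E$, gives
\begin{equation}\label{eq:primes}
\#\{p\in\Pp:p\le x\}=\Bigl(\frac14-\frac18\Bigr)\frac{x}{\log x}+O\Bigl(\frac{x}{(\log x)^2}\Bigr).
\end{equation}

The rest is a standard argument. Let $\Pp'$ be $\Pp$ with the divisors of $d_0$ removed. Put $y=X^{1/3}$, and let $m$ run over the squarefree products of primes from $\Pp'$ that are at most $y$. Every squarefree $a\le y$ is such an $m$ times a product of primes outside $\Pp'$. By \eqref{eq:primes} and partial summation,
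\[ \log y\ll\sum_{\substack{a\le y\\ a\text{ squarefree}}}\frac1a\le\prod_{\substack{p\le y\\p\notin\Pp'}}\Bigl(1+\frac1p\Bigr)\sum_m\frac1m\ll(\log y)^{7/8}\sum_m\frac1m. \]
So $\sum_m1/m\gg(\log X)^{1/8}$. For each $m$, \eqref{eq:primes} provides $\gg X/(m\log X)$ primes $p\in\Pp'$ with $y<p\le X/(d_0m)$. The resulting integers $d_0mp$ are distinct elements of $\Dd$. Summing over $m$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $d\in\Dd$ be a multiple of $61$ with $r$ prime factors. Let $B$ be the quaternion algebra over $k$ ramified at the $2r$ primes dividing $d$. These primes are inert in $k(\sqrt\delta)$, so by (F1) there is a non-central $\gamma\in B$ with
\[ \gamma^2-(1+i)\gamma+1=0. \]
Being integral, $\gamma$ lies in a maximal order $\OO$. It has reduced norm $1$ and trace $1+i$. Put $M_d=\HH^3/\OO^1$.

\begin{prop}\label{prop:geodesics}
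The orbifold $M_d$ contains at least $2^{2r-1}$ distinct closed geodesics associated to elements of trace $1+i$.
\end{prop}

\begin{proof}
For each $\pp\in\Ram(B)$, use (F3) to write $J_\pp=w_\pp\OO$. Then $w_\pp$ generates the maximal ideal of $\OO_\pp$ and is a unit at every other prime, so it normalizes $\OO$. By (F2), conjugation by $w_\pp$ acts on the field $\OO/J_\pp$ by the nontrivial automorphism over $\OO_k/\pp$. For ramified $\qq\ne\pp$ it acts trivially on $\OO/J_\qq$, because this ring is commutative and $w_\pp$ maps to a unit in it.

For each subset $T\subseteq\Ram(B)$, let $\gamma_T\in\OO^1$ be the conjugate of $\gamma$ by $\prod_{\pp\in T}w_\pp$, the product being taken in any order. The polynomial $X^2-(1+i)X+1$ is irreducible modulo each ramified $\pp$, so the image of $\gamma$ in $\OO/J_\pp$ does not lie in $\OO_k/\pp$. Therefore
\[ \gamma_T\equiv\gamma\pmod{J_\pp}\quad\Longleftrightarrow\quad\pp\notin T. \]
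Conjugation by $\OO^1$ does not change images in the fields $\OO/J_\pp$. Hence the $2^{2r}$ elements $\gamma_T$ lie in different conjugacy classes of $\OO^1$.

Only two elements of $\SL_2(\C)$ have a given axis and trace $1+i$. So each closed geodesic accounts for at most two of these classes.
\end{proof}

We now prove Theorem \ref{thm:main} by checking the required properties of $M_d$.

\textit{It is a closed manifold.} It is compact because $B$ is a division algebra. An element of $\OO^1\setminus\{\pm1\}$ of finite order would have trace in $\Z[i]\cap(-2,2)=\{0,\pm1\}$, and its characteristic polynomial would have discriminant $-4$ or $-3$. Both are squares in $\Q_{61}$, contrary to (F2).

\textit{It has infinitely many surfaces.} For a prime $q\equiv3\pmod4$, let $A_q$ be the indefinite quaternion algebra over $\Q$ ramified at the primes dividing $dq$, and also at $2$ if parity requires it. Neither $q$ nor $2$ splits in $k$, so $A_q\otimes_\Q k\cong B$ by (F1). The norm one group of the order $A_q\cap\OO$ is then a cocompact Fuchsian subgroup of $\OO^1$, and it yields a closed totally geodesic surface in $M_d$. By (F4), different primes $q$ yield incommensurable surfaces.

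\textit{It has many short geodesics.} By Lemmas \ref{lem:rotation} and \ref{lem:trace}, the primitive geodesics underlying those of Proposition \ref{prop:geodesics} have length less than $1.07$ and lie on no finite area totally geodesic surface. If $r\ge n$, there are at least $2^{2n-1}\ge n$ of them.

Finally, (F4) and the bound $\zeta_k(2)\le\zeta(2)^2$ show that $M_d$ has volume
\[ \frac{2\zeta_k(2)}{\pi^2}\prod_{p\mid d}(p-1)^2<d^2. \]
The algebra $B$ determines $d$, so the manifolds $M_d$ are pairwise incommensurable. Fix a multiple $d_0\in\Dd$ of $61$ with $n$ prime factors. The theorem follows from Proposition \ref{prop:count} with $X=V^{1/2}$. \qed

\section{Proof of Theorem \ref{thm:comm}}

From now on $k\subset\C$ and $B$ are the invariant trace field and quaternion algebra of an arbitrary arithmetic lattice $\Gamma<\PSL_2(\C)$. We need one more standard fact \cite[\S\S8.3 and 9.5]{MR}.

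\begin{enumerate}
\item[(F5)] The field $k$ has one complex place, and $B$ ramifies at all real places. The group $\Gamma^{(2)}$ generated by squares lies in $\OO^1/\{\pm1\}$ for some maximal order $\OO$. So its traces are integers of $k$, and every real embedding of $k$ sends them into $[-2,2]$. A Fuchsian subgroup of $\Gamma$ of finite coarea is arithmetic, and its invariants $F,A$ satisfy $F=k\cap\R$, $[k:F]=2$ and $B=A\otimes_Fk$.
\end{enumerate}

In this situation every embedding of $F$ other than the inclusion extends to a real embedding of $k$. Following Reid \cite{R}, we recover the invariants of $\Gamma=\pi_1(M)$ in turn; the first step is as in \cite{CHLR,LMP}. Primed letters refer to $M'$.

\textit{The field $F$.} Let $\ell\in\LTG(M)$. By Lemma \ref{lem:rotation}, for all sufficiently divisible $m$ the number $s=2\cosh(m\ell/2)$ is the trace of a hyperbolic element of $\OO^1$. Now $s>2$, while the other embeddings of $F$ send $s$ into $[-2,2]$. Hence $F=\Q(s)$. The same holds for $M'$, so $F=F'$.

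\textit{The field $k$.} Let $t\in k$ and $t'\in k'$ be the traces of $\gamma^2$ and $\gamma'^2$. Since $t$ is not real, $k=F(t)=F(\bar t)$. To prove that $k=k'$ it is enough to show that $t'\in\{\pm t,\pm\bar t\}$. This is clear in case (1).

In case (2), let $\ell+i\theta$ be the complex length of $\gamma^2$. The polynomials $f_t,f_{t'}\in F[X]$ of \eqref{eq:ft} share the root $2\cosh\ell$. Suppose that $f_t$ is reducible, so that $2\cos\theta$ is an integer of $F$. A real embedding of $k$ sends $t,\bar t$ to numbers $2\cos a,2\cos b$ with $a,b\in\R$. By \eqref{eq:identity} it sends $2\cos\theta$ to $2\cos(a\pm b)$. Thus all conjugates of $2\cos\theta$ lie in $[-2,2]$, and Kronecker's theorem gives $\theta\in\pi\Q$, contrary to hypothesis. So $f_t$ is irreducible and equals $f_{t'}$. The rotation angles of $\gamma^2$ and $\gamma'^2$ therefore agree up to sign, as required.

\textit{The algebra $B$.} Suppose that a prime $\PP$ of $k$ ramifies in $B$ but not in $B'$. Let $\Lambda'$ be the Fuchsian group of a surface in $M'$, with algebra $A'$. By (F1), the prime $\pp$ of $F$ below $\PP$ splits in $k$ and is unramified in $A'$. By weak approximation there is a quadratic field extension $L/F$ in which $\pp$ and the given real place of $F$ split, and in which no place of $\Ram(A')$ splits. It embeds in $A'$.

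The field $L$ has exactly two real places, so its unit rank exceeds that of $F$. Hence it contains a unit $u$ of infinite order and relative norm $1$. Some power of $u$ is a hyperbolic element of $\Lambda'$, whose length lies in $\LTG(M')=\LTG(M)$. By the first step, a further power of $u$ is an eigenvalue of a hyperbolic element of $B$. But $u\in F_\pp=k_\PP$, which contradicts (F2). By symmetry $\Ram(B)=\Ram(B')$, and Theorem \ref{thm:comm} follows. \qed

\begin{example}\label{ex}
For an imaginary quadratic field $k$, let $G_k$ be the group of $g\in\GL_2(\OO_k)$ with $\det g=\pm1$ and $g=a+5Y$ for some $a\in\Z$ and $Y\in\mathrm{M}_2(\OO_k)$. The eigenvalues $\alpha,\beta$ of such a $g$ are congruent to $a$ modulo $5$, and the only root of unity congruent to $1$ modulo $5$ is $1$. Applying this to $\alpha/\beta$ shows that $M_k=\HH^3/G_k$ is a manifold.

Suppose that the geodesic of $g$ lies on a finite area totally geodesic surface. By Lemma \ref{lem:rotation}, $\alpha/\bar\alpha$ is a root of unity, so it equals $1$. Then $Y$ has real eigenvalues, and its characteristic polynomial lies in $\Z[X]$. Replacing $Y$ by the companion matrix gives an element of $G=G_k\cap\GL_2(\Z)$ with the same eigenvalues as $g$. Conversely, all axes of $G$ lie in the plane bounded by $\R\cup\{\infty\}$, which covers a surface of finite area. Since $G$ does not depend on $k$, neither does $\LTG(M_k)$.

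Moreover, $G$ contains $\left(\begin{smallmatrix}12&5\\5&2\end{smallmatrix}\right)$. This matrix has determinant $-1$, so it is loxodromic with rotation angle $\pi$ and is not hyperbolic. Yet the manifolds $M_k$ are pairwise incommensurable.
\end{example}

\section{Proof of Theorem \ref{thm:dual}}

There are only finitely many conjugacy classes of arithmetic Fuchsian groups of bounded coarea \cite{Borel}. By (F5), it is therefore enough to bound the contribution of lattices $\Gamma$ containing conjugates of two fixed incommensurable groups $\Lambda_1,\Lambda_2$, with common field $F$ and algebras $A_1\not\cong A_2$.

Choose a finite set $S$ of primes of $F$, including those above $2$, outside which the orders generated by $\Lambda_1^{(2)}$ and $\Lambda_2^{(2)}$ are locally isomorphic to $\mathrm{M}_2(\OO_{F_\pp})$. Let $\mathcal C$ be the finite group of classes in $F^*/F^{*2}$ with even valuation outside $S$. Let $\dd$ be the product of the primes outside $S$ that ramify in $k/F$.

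\begin{lem}\label{lem:genus}
There is a nontrivial $c\in\mathcal C$ such that every prime dividing $\dd$ splits in $F(\sqrt c)$.
\end{lem}

\begin{proof}
We have $B=A_1\otimes_Fk=A_2\otimes_Fk$. Let $\tau_j$ be the automorphism of $B$ that fixes $A_j$ and acts on $k$ by complex conjugation. By the Skolem--Noether theorem, $\tau_2(x)=g\tau_1(x)g^{-1}$ for some $g\in B^*$. Since $\tau_2^2=1$, the element $c=g\tau_1(g)$ is central. It is fixed by $\tau_1$, so $c\in F^*$. The quotient $\nrd(g)/c$ has norm $1$ over $F$, and replacing $g$ by $yg$ with $y\in k^*$ multiplies it by $y/\bar y$. By Hilbert's Theorem 90 we may assume that $\nrd(g)=c$.

If $c=b^2$ with $b\in F$, then Theorem 90 for $B^*$ gives $g/b=h\tau_1(h)^{-1}$ for some $h\in B^*$. Then $A_2=hA_1h^{-1}$, which is impossible. So $c$ is not a square.

Let $\OO$ be as in (F5), let $\pp\notin S$, and let $\PP\mid\pp$ be a prime of $k$. For each $j$, the order of $\Lambda_j^{(2)}$ spans a maximal order of $B$ at $\pp$, and this must be $\OO\otimes\OO_{F_\pp}$. Hence both $\tau_j$ preserve $\OO\otimes\OO_{F_\pp}$, and $g$ normalizes $\OO_\PP\cong\mathrm{M}_2(\OO_{k_\PP})$. Write $g=zu$ with $z\in k_\PP^*$ and $u\in\OO_\PP^*$. Then $c=z^2\nrd(u)$. If $\pp$ is unramified in $k$, it follows that $c$ has even valuation at $\pp$.

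If $\pp$ ramifies in $k$, then both $\tau_j$ act trivially on $\OO/\PP\OO$. So $u$ is scalar modulo $\PP$, and we may take $u\equiv1$. Now $c/z^2=\nrd(u)$ and $c/(z\bar z)=u\tau_1(u)$ are both congruent to $1$, whence $\bar z/z\equiv1\pmod\PP$. As $\pp$ is odd, $\bar z/z\equiv(-1)^{v_\PP(z)}$, so $v_\PP(z)$ is even. Thus $z/z_0\equiv1\pmod\PP$ for some $z_0\in F_\pp^*$. Then $c/z_0^2\equiv1\pmod\pp$, and $c$ is a square in $F_\pp$.
\end{proof}

We now prove Theorem \ref{thm:dual}. Implied constants may depend on $x_1$. The ideal $\dd$ leaves at most $|\mathcal C|$ choices for $k$, and $k$ determines $B=A_1\otimes_Fk$. So each $\dd$ accounts for boundedly many commensurability classes.

Borel's formula for the least covolume in a commensurability class (\cite{Borel}, \cite[Proposition 2.1]{CF}) implies that $\covol(\Gamma)\gg|\Delta_k|^{3/2}/|\Cl_k[2]|$ for fields $k$ of bounded degree. The kernel of the norm map $\Cl_k[2]\to\Cl_F$ consists of Galois invariant classes. By Chevalley's formula \cite[Chapter 13, Lemma 4.1]{Lang}, there are at most $2^{e-1}|\Cl_F|$ of these, where $e$ is the number of places ramified in $k/F$. Since $|\Delta_k|\ge|\dd|$, we obtain
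\[ \covol(\Gamma)^{2/3}\gg\prod_{\pp\mid\dd}\frac{|\pp|}{2^{2/3}}. \]

Let $V_1\le V_2\le\cdots$ be the least volumes of the qualifying orbifolds, one for each commensurability class. For $1<s<6/5$ we have $2^{2s/3}<1.8$. For a nonsquare $c$, the sum of $|\pp|^{-s}$ over the primes split in $F(\sqrt c)$ is $\frac12\log\frac1{s-1}+O(1)$. Summing over the finitely many triples $(\Lambda_1,\Lambda_2,c)$ and using Lemma \ref{lem:genus}, we find that
\[ \sum_jV_j^{-2s/3}\ll\sum_{\Lambda_1,\Lambda_2,c}\ \prod_{\pp\text{ split in }F(\sqrt c)}\bigl(1+1.8\,|\pp|^{-s}\bigr)\ll(s-1)^{-0.9}. \]
If $N(V)\gg V^{2/3}$ for all large $V$, then $V_j^{2/3}\ll j$, and the left side is $\gg(s-1)^{-1}$. This is a contradiction as $s\to1$. \qed

\end{document}
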